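\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\BA{{\mathbf A}}
\def\BC{{\mathbf C}}
\def\BF{{\mathbf F}}
\def\BQ{{\mathbf Q}}
\def\BZ{{\mathbf Z}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\def\gr{{\rm gr}}

\begin{document}
\title[An effective covering theorem]{An effective covering theorem for the quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

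\begin{abstract}
We prove that the Weyl group translates of the big cell cover the quantized flag manifold, full or partial, over every commutative ring and for every invertible value of the parameter. The underlying statement on the homogeneous coordinate algebra is obtained with an explicit degree bound and with only $d+1$ generators, where $d$ is the dimension. In this form the number of generators is minimal, and the bound is sharp for regular weights.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected semisimple group over $\BC$ with Weyl group $W$, and let $A=\bigoplus_{\lambda\in X^+}A(\lambda)$ be the homogeneous coordinate algebra of its flag manifold $\CB$. For a dominant weight $\mu$ the extremal weight vectors $\sigma^w_\mu\in A(\mu)$, $w\in W$, have no common zero. When $\mu$ is regular, their non-vanishing loci are the translates $\CB^w$ of the big cell. In algebraic terms, the covering $\CB=\bigcup_w\CB^w$ says that
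\begin{equation}\label{eq:gen}
A(\lambda+\mu)=\sum_{w\in W}A(\lambda)\,\sigma^w_\mu
\end{equation}
as soon as $\lambda$ is sufficiently dominant.

For a commutative ring $R$ and $\zeta\in R^\times$, the quantum group provides a non-commutative version of $A$. Its graded modules define a category $\Mod(\CO_{\CB_{R,\zeta}})$ of quasi-coherent sheaves, and localization gives restriction functors $\res_w$ to the charts. These data form a quasi-scheme in the sense of Rosenberg \cite{R} provided that
\begin{equation}\label{eq:patch}
\res_wM=0\quad(\forall w)\quad\Longrightarrow\quad M=0,
\end{equation}
and this follows from the quantum version of \eqref{eq:gen}. Suppose that $R$ is a field. The case where $\zeta$ is transcendental over the prime field is due to Joseph \cite{J1} and Lunts--Rosenberg \cite{LR}. The case where $\zeta$ is a root of unity was settled by Tanisaki \cite[Theorems 8.5, 8.7]{T} by means of the quantum Frobenius homomorphism, and this is the strongest earlier result known to us. These proofs reduce \eqref{eq:gen} to the commutative case. One can reach further parameters from \cite{T} by specializing to finite fields, but this gives no explicit bound for $\lambda$.

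Our main result is the following. Let $\mu\ne0$ be dominant, let $d$ be the dimension of the partial flag manifold attached to $\mu$, and let $t_j$ be the sum of the $\sigma^w_\mu$ over the minimal coset representatives $w$ of length $j$. Then, for \emph{every} $R$ and $\zeta$ and dominant $\lambda$,
\begin{equation}\label{eq:main}
A(\lambda+\mu)=\sum_{j=0}^{d}A(\lambda)\,t_j
\qquad\text{if}\quad
\langle\lambda,\alpha_i^\vee\rangle\geqq d\,\langle\mu,\alpha_i^\vee\rangle-1\quad(\forall i)
\end{equation}
(Theorem \ref{thm:main2}). This implies \eqref{eq:gen} in the same range. It also gives \eqref{eq:patch} with no hypothesis on $(R,\zeta)$, for all partial flag manifolds (Theorem \ref{thm:main}).

As a statement valid for all $(R,\zeta)$, \eqref{eq:main} is sharp: fewer than $d+1$ elements never suffice, the coefficient $d$ cannot be lowered for any partial flag manifold, and for regular $\mu$ the constant $-1$ cannot be replaced by $-2$. For the weaker equality \eqref{eq:gen} we do not determine the best bound in general. The coefficient $d$ is optimal for it on projective spaces, odd-dimensional quadrics and the two Grassmannians of type $G_2$. For arbitrary simple $G$ we show that the best coefficient valid for all $\mu$ lies between $h-1$ and $\dim\CB$, where $h$ is the Coxeter number.

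At $\zeta=1$ one obtains \eqref{eq:main} from the Koszul complex and Kempf's vanishing theorem. In general the $t_j$ do not commute, and we argue instead by induction over the opposite Schubert varieties, using the canonical basis of a tensor product. The inductive step is modelled on the Pieri--Chevalley filtration of Littelmann--Seshadri \cite{LS}. Summing generators of equal length is a device from the theory of Hodge algebras and LS algebras \cite{DEP}, \cite{Ch}. Dual canonical bases were applied to quantum Schubert varieties, for a different purpose, in \cite{RZ}.

\section{Quantized enveloping algebras}
\subsection{}
We write $X$ for the weight lattice of $G$, $X^+$ for the set of dominant weights, $\alpha_i$ and $\varpi_i$ ($i\in I$) for the simple roots and fundamental weights, and $Q^+=\sum_i\BZ_{\geqq0}\alpha_i$. We use two orders on $X$:
\[
\eta\geqq\eta'\iff\eta-\eta'\in Q^+,\qquad
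\eta\succeq\eta'\iff\eta-\eta'\in X^+.
\]
The group $W$ carries the length function $\ell$ and the Bruhat order, and $w_0$ is its longest element.

For $S\subset I$ put
\[
X_S=\sum_{i\in S}\BZ\varpi_i,\qquad X_S^+=X_S\cap X^+,\qquad \rho_S=\sum_{i\in S}\varpi_i,\qquad\rho=\rho_I.
\]
Let $W^S$ be the set of minimal representatives of $W/\langle s_i\mid i\notin S\rangle$. The corresponding partial flag manifold $\CB_S$ has Picard group $X_S$, and its dimension is the maximal length of an element of $W^S$. The \emph{support} of $\mu\in X^+$ is $\{i\in I\mid\langle\mu,\alpha_i^\vee\rangle>0\}$.

\subsection{}
Put $\BF=\BQ(q)$ and $\BA=\BZ[q,q^{-1}]$. Let $U$ be the quantized enveloping algebra over $\BF$, with generators $e_i$, $f_i$, $k_y$ and the conventions of \cite{Lu} and \cite{T}. In particular $q_i=q^{(\alpha_i,\alpha_i)/2}$, and
\begin{equation}\label{eq:coprod}
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
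\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\end{equation}
The subalgebras generated by the $e_i$, the $f_i$ and the $k_y$ are denoted by $U^+$, $U^-$ and $U^0$. Let $U^-_\BA$ be the $\BA$-algebra generated by the divided powers $f_i^{(n)}$. For $\gamma=\sum m_i\alpha_i\in Q^+$ let $U^-_{-\gamma}$ be the part of $U^-$ of weight $-\gamma$, and put $k_\gamma=\prod k_i^{m_i}$. From \eqref{eq:coprod} we get, for $u\in U^-_{-\gamma}$,
\begin{equation}\label{eq:lead}
\Delta(u)-1\otimes u\in\sum_{\delta\ne0}U^-_{-\delta}\otimes U^-U^0,
\qquad
\Delta(u)-u\otimes k_\gamma^{-1}\in\sum_{\delta\ne0}U^-\otimes U^-_{-\delta}U^0.
\end{equation}

\section{Representations}
\subsection{}
For $\lambda\in X^+$ let $V(\lambda)$ be the irreducible $U$-module with highest weight vector $v_\lambda$. The lattice $V_\BA(\lambda)=U^-_\BA v_\lambda$ is free over $\BA$ on the canonical basis $B(\lambda)$. The set $B(\lambda)$ is a crystal, with weight map $\wt$, operators $\tilde e_i,\tilde f_i$, and
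\[
\varepsilon_i(b)=\max\{n\mid\tilde e_i^nb\ne0\},\qquad
\varphi_i(b)=\max\{n\mid\tilde f_i^nb\ne0\}.
\]
Its unique element of weight $w\lambda$ is written $v_{w\lambda}$.

For the coproduct \eqref{eq:coprod} the tensor product rule on $B(\mu)\times B(\lambda)$ reads
\begin{equation}\label{eq:rule}
\tilde f_i(b,b')=
\begin{cases}
(b,\tilde f_ib')&(\varphi_i(b')>\varepsilon_i(b)),\\
(\tilde f_ib,b')&(\varphi_i(b')\leqq\varepsilon_i(b)).
\end{cases}
\end{equation}
Let $C(\mu,\lambda)$ be the set of pairs obtained from $(v_\mu,v_\lambda)$ by applying operators $\tilde f_i$. Let $\psi:V(\mu+\lambda)\to V(\mu)\otimes V(\lambda)$ be the $U$-homomorphism sending $v_{\mu+\lambda}$ to $v_\mu\otimes v_\lambda$.

\begin{proposition}[Lusztig]\label{prop:Lu}
There is a bijection $c\mapsto(c',c'')$ from $B(\mu+\lambda)$ to $C(\mu,\lambda)$ such that
\[
\psi(c)\in c'\otimes c''+\sum_{\substack{b\in B(\mu),\ b'\in B(\lambda)\\ \wt b<\wt c'}}\BA\,b\otimes b'.
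\]
\end{proposition}

Indeed, $V(\mu)\otimes V(\lambda)$ is a based module whose basis elements have this triangular form \cite[27.3.2, 27.3.3]{Lu}. The inequality is strict because the quasi-$R$-matrix is $1\otimes1$ plus terms which lower the weight of the first factor. The map $\psi$ carries $B(\mu+\lambda)$ into this basis by \cite[27.1.7]{Lu}, and the crystal is described by \cite[20.2.2]{Lu}.

The weight $w(\mu+\lambda)$ has multiplicity one in the tensor product, so in particular
\begin{equation}\label{eq:ext}
\psi(v_{w(\mu+\lambda)})=v_{w\mu}\otimes v_{w\lambda}.
\end{equation}

\subsection{}
Put $V_w(\lambda)=U^+v_{w\lambda}$ and $V^w(\lambda)=U^-v_{w\lambda}$. We need the following standard facts on these Demazure modules and opposite Demazure modules.

\begin{proposition}[Kashiwara, Littelmann]\label{prop:Dem}
Let $\lambda\in X^+$, $w\in W$, $i\in I$.
\begin{itemize}
\item[(i)] The spaces $V_w(\lambda)$ and $V^w(\lambda)$ are spanned by subsets $B_w(\lambda)$ and $B^w(\lambda)$ of $B(\lambda)$. If $v\leqq w$, then $B^w(\lambda)\subset B^v(\lambda)$.
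\item[(ii)] $\tilde f_iB^w(\lambda)\subset B^w(\lambda)\cup\{0\}$.
\item[(iii)] If $b\in B_w(\lambda)$ and $\tilde f_ib\notin B_w(\lambda)\cup\{0\}$, then $s_iw>w$, $\varepsilon_i(b)=0$ and $\tilde f_ib\in B_{s_iw}(\lambda)$.
\item[(iv)] If $s_iw>w$, $b\in B^w(\lambda)$ and $\varphi_i(b)=0$, then $b\in B^{s_iw}(\lambda)$.
\item[(v)] Let $S$ be the support of $\lambda$. To each $b\in B(\lambda)$ are attached elements $\kappa(b)\leqq\iota(b)$ of $W^S$ such that, for $w\in W^S$,
\[
B_w(\lambda)=\{b\mid\iota(b)\leqq w\},\qquad B^w(\lambda)=\{b\mid\kappa(b)\geqq w\},
\]
and $\iota(v_{w\lambda})=\kappa(v_{w\lambda})=w$.
\end{itemize}
\end{proposition}

Parts (i)--(iv) are in \cite[Sections 3, 4]{K1}; (iii) contains the string property. In (v), $\iota(b)$ and $\kappa(b)$ are the initial and final directions of the Lakshmibai--Seshadri path corresponding to $b$; see \cite[Section 5]{Li1} and \cite{K2}. The assertions on $B^w$ are those on $B_w$ with the roles of $e_i$ and $f_i$ exchanged.

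For $\mu$ with support $S$ and $w\in W^S$ we deduce
\begin{equation}\label{eq:strict}
b\in B^w(\mu),\ b\ne v_{w\mu}\quad\Longrightarrow\quad\iota(b)>w.
\end{equation}
In fact $\iota(b)\geqq\kappa(b)\geqq w$. If equality holds, then $b\in B_w(\mu)\cap B^w(\mu)$, so its weight is both $\geqq w\mu$ and $\leqq w\mu$.

The next lemma is one half of Littelmann's criterion by defining chains \cite{Li2}. We give a direct proof.

\begin{lemma}\label{lem:chain}
If $(b,b')\in C(\mu,\lambda)$, then $b'\in B^{\iota(b)}(\lambda)$.
\end{lemma}
\begin{proof}
We show that $D=\bigcup_{v\in W}B_v(\mu)\times B^v(\lambda)$ contains $C(\mu,\lambda)$. It contains $(v_\mu,v_\lambda)$. Let $(b,b')\in B_v(\mu)\times B^v(\lambda)$ with $\tilde f_i(b,b')\ne0$. If $\tilde f_i$ acts on $b'$, the result lies in $D$ by Proposition \ref{prop:Dem} (ii). The same is true if it acts on $b$ and $\tilde f_ib\in B_v(\mu)$. In the remaining case (iii) gives $s_iv>v$, $\varepsilon_i(b)=0$ and $\tilde f_ib\in B_{s_iv}(\mu)$. Then $\varphi_i(b')=0$ by \eqref{eq:rule}, and $b'\in B^{s_iv}(\lambda)$ by (iv). So $\tilde f_i(b,b')\in D$ in all cases.

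Finally, $b\in B_v(\mu)$ implies $\iota(b)\leqq v$, and hence $B^v(\lambda)\subset B^{\iota(b)}(\lambda)$.
\end{proof}

\section{Homogeneous coordinate algebras}
\subsection{}
Fix a commutative ring $R$ and $\zeta\in R^\times$, and view $R$ as an $\BA$-algebra by $q\mapsto\zeta$. Put
\[
A(\lambda)=\Hom_\BA(V_\BA(\lambda),R),\qquad A=\bigoplus_{\lambda\in X^+}A(\lambda).
\]
The transposes of the maps $\psi$ make $A$ a graded $R$-algebra, which is the base change of the algebra for $(R,\zeta)=(\BA,q)$. Let $\{x_b\}_{b\in B(\lambda)}$ be the basis of $A(\lambda)$ dual to $B(\lambda)$, and let $A(\lambda)_\eta$ be the span of the $x_b$ with $\wt b=\eta$. Weights add under multiplication. We write $\sigma^w_\lambda=x_{v_{w\lambda}}$. By \eqref{eq:ext},
\[
\sigma^w_\mu\sigma^w_\lambda=\sigma^w_{\mu+\lambda}.
\]

For a field $R=K$ this is the algebra $O_{K,\zeta}(N\backslash G)$ of \cite[Section 7]{T}. To see this, use the anti-automorphism $\varrho$ of $U$ given by
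\[
\varrho(e_i)=q_ik_if_i,\qquad\varrho(f_i)=q_ik_i^{-1}e_i,\qquad\varrho(k_y)=k_y
\]
\cite[19.1.1]{Lu}. It preserves the integral form, satisfies $\Delta\varrho=(\varrho\otimes\varrho)\Delta$, and exchanges left and right Weyl modules. Hence sending $g\in A(\lambda)$ to the functional $u\mapsto\langle g,\varrho(u)v_\lambda\rangle$ is an isomorphism of algebras onto $O_{K,\zeta}(N\backslash G)$. Our $\sigma^w_\lambda$ agrees with that of \cite{T} up to a non-zero scalar.

\subsection{}
For $w\in W$ let $J^w(\lambda)$ be the span of the $x_b$ with $b\in B(\lambda)\setminus B^w(\lambda)$, and put $J^w=\bigoplus_\lambda J^w(\lambda)$. The quotient $A/J^w$ is the quantized coordinate algebra of an opposite Schubert variety. Note that $J^1=0$. The following is known for generic parameter (cf.\ \cite{J2}).

\begin{lemma}\label{lem:normal}
$J^w$ is a two-sided ideal of $A$, and $\sigma^w_\mu A\subset A\sigma^w_\mu+J^w$.
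\end{lemma}
\begin{proof}
We may assume $(R,\zeta)=(\BA,q)$. Then $J^w(\lambda)$ is the annihilator of $V^w(\lambda)$ in $A(\lambda)$. By \eqref{eq:lead} and \eqref{eq:ext} we have $\psi(V^w(\mu+\lambda))\subset V^w(\mu)\otimes V^w(\lambda)$, so $J^w$ is an ideal.

Let $g\in A(\lambda)_{w\lambda-\gamma}$. If $\gamma\notin Q^+$, then $g\in J^w$. Otherwise define $n\in\BZ$ by $k_\gamma v_{w\mu}=q^nv_{w\mu}$. For $u\in U^-_{-\gamma}$, \eqref{eq:lead} gives
\[
\langle\sigma^w_\mu g,uv_{w(\mu+\lambda)}\rangle=\langle g,uv_{w\lambda}\rangle
=q^{n}\langle g\sigma^w_\mu,uv_{w(\mu+\lambda)}\rangle.
\]
Hence $\sigma^w_\mu g-q^ng\sigma^w_\mu\in J^w$.
\end{proof}

The next lemma is the key to the main theorem.

\begin{lemma}\label{lem:key}
Let $\mu,\lambda\in X^+$.
\begin{itemize}
\item[(i)] $A(\mu)A(\lambda)=A(\mu+\lambda)$.
\item[(ii)] For every $b\in B(\mu)$,
\[
x_b\,J^{\iota(b)}(\lambda)\subset\sum_{a\in B(\mu),\ \wt a>\wt b}x_aA(\lambda).
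\]
\end{itemize}
\end{lemma}
\begin{proof}
For $\eta\in X$ let $F_\eta$ be the span of the $x_c$ with $c\in B(\mu+\lambda)$ and $\wt c'>\eta$. Transposing Proposition \ref{prop:Lu}, we obtain
\begin{align}
x_{c'}x_{c''}&\in x_c+F_{\wt c'}&&(c\in B(\mu+\lambda)),\label{eq:std}\\
x_bx_{b'}&\in F_{\wt b}&&((b,b')\notin C(\mu,\lambda)).\label{eq:nonstd}
\end{align}
Descending induction on $\wt c'$ in \eqref{eq:std} shows that
\[
x_c\in\sum_{\wt a\geqq\wt c'}x_aA(\lambda).
\]
This proves (i), and also $F_\eta\subset\sum_{\wt a>\eta}x_aA(\lambda)$. If $b'\notin B^{\iota(b)}(\lambda)$, then $(b,b')\notin C(\mu,\lambda)$ by Lemma \ref{lem:chain}. So (ii) follows from \eqref{eq:nonstd}.
\end{proof}

\subsection{}
We turn to multiplication by the extremal vectors.

\begin{lemma}\label{lem:inj}
Left multiplication and right multiplication by $\sigma^w_\mu$ are split injections $A(\lambda)_\eta\to A(\lambda+\mu)_{\eta+w\mu}$. In particular they are bijective when the two ranks are equal.
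\end{lemma}
\begin{proof}
A map between free modules of finite rank is a split injection if it is injective over every residue field. It is therefore enough to prove, for a field $R$, that non-zero weight vectors $g\in A(\lambda)$ and $g'\in A(\mu)$ have non-zero product.

Take a counterexample for which the sum of the two weights is maximal. Let $D_i^{(n)}$ be the transpose of $f_i^{(n)}$; it raises weights by $n\alpha_i$. The formula for $\Delta(f_i^{(n)})$ gives
\[
D_i^{(n)}(gg')=\sum_{a+b=n}\zeta^{m_{a,b}}D_i^{(a)}(g)\,D_i^{(b)}(g')
\]
with integers $m_{a,b}$. If $a$ and $b$ are maximal with $D_i^{(a)}g\ne0$ and $D_i^{(b)}g'\ne0$, the case $n=a+b$ shows that $D_i^{(a)}(g)D_i^{(b)}(g')=0$. Hence $a=b=0$, for every $i$. Since $V_\BA(\lambda)=U^-_\BA v_\lambda$, it follows that $g$ is a multiple of $\sigma^1_\lambda$, and likewise $g'$ is a multiple of $\sigma^1_\mu$. This contradicts $\sigma^1_\lambda\sigma^1_\mu\ne0$.
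\end{proof}

For $S\subset I$ put $A_S=\bigoplus_{\lambda\in X_S^+}A(\lambda)$ and $\CS^w=\{\sigma^w_\lambda\mid\lambda\in X_S^+\}$. The following goes back to Joseph \cite{J2} for generic parameter, and is used in \cite{T} over a field.

\begin{proposition}\label{prop:Ore}
$\CS^w$ is a left and right Ore set of non-zero-divisors of $A_S$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:inj} its elements are non-zero-divisors. As $\CS^w$ is commutative, it suffices to check the Ore conditions for $\sigma^w_\mu\in\CS^w$ and a weight vector $g\in A(\lambda)_{w(\lambda-\gamma)}$, where $\lambda\in X_S^+$ and $\gamma\in Q^+$.

The rank of $A(\nu)_{w(\nu-\gamma)}$ is at most $\dim U^-_{-\gamma}$, and by Lemma \ref{lem:inj} it is non-decreasing in $\nu$ for the order $\succeq$. Choose $\nu\in X_S^+$ at which it attains its maximum on $X_S^+$. Then Lemma \ref{lem:inj} shows that $A(\nu+\lambda+\mu)_{w(\nu+\lambda+\mu-\gamma)}$ lies in both $A_S\sigma^w_\mu$ and $\sigma^w_\mu A_S$. This weight space contains $\sigma^w_{\nu+\mu}g$ and $g\sigma^w_{\nu+\mu}$.
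\end{proof}

\section{Quantized flag manifolds}
\subsection{}
Fix a non-empty subset $S\subset I$. The full flag manifold is the case $S=I$. Let $\Mod_\gr(A_S)$ be the category of $X_S$-graded left $A_S$-modules. Let $\Tor_\gr(A_S)$ consist of the modules in which each element is killed by $A(\lambda)$ for some $\lambda\in X_S^+$. By Lemma \ref{lem:key} (i), such an element is killed by $A(\lambda')$ for all $\lambda'\succeq\lambda$ in $X_S^+$. Since each $A(\lambda)$ has finite rank, $\Tor_\gr(A_S)$ is a localizing subcategory. Following \cite{LR} and \cite{T}, put
\[
\Mod(\CO_{\CB_{S,R,\zeta}})=\Mod_\gr(A_S)/\Tor_\gr(A_S).
\]

For $w\in W^S$ let $O^w$ be the degree zero part of $(\CS^w)^{-1}A_S$. This localization has a unit in every degree, so taking degree zero parts is an equivalence from its graded modules to $\Mod(O^w)$. The functor $M\mapsto((\CS^w)^{-1}M)(0)$ is exact and vanishes on $\Tor_\gr(A_S)$. Hence it induces
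\[
\res_w:\Mod(\CO_{\CB_{S,R,\zeta}})\to\Mod(O^w).
\]

\begin{theorem}\label{thm:main}
Let $R$ be any commutative ring and $\zeta$ any unit of $R$. If $M\in\Mod(\CO_{\CB_{S,R,\zeta}})$ satisfies $\res_wM=0$ for all $w\in W^S$, then $M=0$.
\end{theorem}

\begin{corollary}
For all $R$, $\zeta$ and $S$, the space $\CB_{S,R,\zeta}$ is a quasi-scheme over $\Spec R$, and the functors $\res_w$ $(w\in W^S)$ form an affine open covering of it.
\end{corollary}
\begin{proof}
Besides Theorem \ref{thm:main}, the definition (\cite{R}; see \cite[8.3]{T}) requires two things. First, $\res_w$ must be a localization with an exact and faithful right adjoint $j_w$. Second, the functor $E\mapsto A_S\otimes_RE$ on $R$-modules must have a right adjoint $\Gamma$ such that $\Gamma j_w$ is exact and faithful.

For an $O^w$-module $E$ put $j_wE=(\CS^w)^{-1}A_S\otimes_{O^w}E$. This is exact in $E$. For a graded module $M$ we have $\Hom_\gr(M,j_wE)=\Hom_{O^w}(\res_wM,E)$. As a functor of $M$ this inverts the morphisms with torsion kernel and cokernel, so the adjunction descends to the quotient category. Its counit is an isomorphism, so $j_w$ is fully faithful and $\res_w$ is a localization. Finally $\Gamma=\Hom(A_S,-)$, computed in the quotient category, and $\Gamma j_w$ is the forgetful functor from $O^w$-modules to $R$-modules.
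\end{proof}

\subsection{}
Theorem \ref{thm:main} is a consequence of the following more precise result.

\begin{theorem}\label{thm:main2}
Let $R$ be any commutative ring and $\zeta$ any unit of $R$. Let $\mu\in X^+$ have support $S\ne\emptyset$, and put
\[
d=\dim\CB_S,\qquad t_j=\sum_{w\in W^S,\ \ell(w)=j}\sigma^w_\mu\qquad(0\leqq j\leqq d).
\]
If $\lambda\in X^+$ satisfies $\langle\lambda,\alpha_i^\vee\rangle\geqq d\,\langle\mu,\alpha_i^\vee\rangle-1$ for all $i\in I$, then
\[
A(\lambda+\mu)=\sum_{j=0}^dA(\lambda)\,t_j=\sum_{w\in W}A(\lambda)\,\sigma^w_\mu.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a graded module with $\res_wM=0$ for all $w\in W^S$, and let $m\in M$. Then $(\CS^w)^{-1}M=0$, so $m$ is killed by an element of each $\CS^w$. Hence there is a single $\mu$ with support $S$ such that $\sigma^w_\mu m=0$ for all $w$. By Theorem \ref{thm:main2}, $A((d+1)\mu)m=0$. Thus $M\in\Tor_\gr(A_S)$.
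\end{proof}

\begin{remark}
{\rm
The spaces $A(\lambda)$ and the products between them depend only on the values of the weights on the coroots. So Theorem \ref{thm:main2} holds for reductive $G$ as well, which is the generality of \cite[Theorem 8.7]{T}.
}
\end{remark}

We also obtain a stronger form of \cite[Corollary 8.8]{T}, by the argument given there.

\begin{corollary}
For any field $K$ and any $\zeta\in K^\times$, the quantized coordinate algebra $O=O_{K,\zeta}(G)$ satisfies $O=\sum_{j=0}^dO\,t_j$.
\end{corollary}
\begin{proof}
Put $\nu=(d+1)\mu$, and take $g\in A(\nu)$ with counit $1$. Its coproduct lies in $A(\nu)\otimes O$, so the identity for the inverse of the antipode gives $1\in O\,A(\nu)$. Now apply Theorem \ref{thm:main2}.
\end{proof}

\subsection{}
We now prove Theorem \ref{thm:main2}. Let $L=\sum_{j=0}^dAt_j$, a graded left ideal of $A$. Put
\[
\nu_0=\mu,\qquad\nu_r=(r+1)\mu-\rho_S\quad(r\geqq1).
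\]
Since $\mu\succeq\rho_S$, we have $\nu_0\preceq\nu_1\preceq\nu_2\preceq\cdots$.

\begin{proposition}\label{prop:ind}
Let $w\in W^S$ and $r=d-\ell(w)$. If $\nu\in X_S^+$ and $\nu\succeq\nu_r$, then $A(\nu)\subset J^w+L$.
\end{proposition}
\begin{proof}
If $w'\in W^S$ has the same length as $w$ and $w'\ne w$, then $\sigma^{w'}_\mu\in J^w$ by Proposition \ref{prop:Dem} (v). Hence $t_{\ell(w)}-\sigma^w_\mu\in J^w$. With Lemma \ref{lem:normal} this gives
\begin{equation}\label{eq:both}
A\sigma^w_\mu+\sigma^w_\mu A\subset J^w+L.
\end{equation}
We argue by induction on $r$, treating $r=1$ separately.

Suppose first that $r=1$. There is $i\in S$ such that $w\xi=w_0s_i\xi$ for all $\xi\in X_S$. In terms of the simple root $\alpha=-w_0\alpha_i$, this reads $w\xi=w_0\xi+\langle\xi,\alpha_i^\vee\rangle\alpha$. Put $m=\langle\mu,\alpha_i^\vee\rangle$ and $n=\langle\nu,\alpha_i^\vee\rangle$, so that $n\geqq2m-1$. The weights of $V^w(\nu)$ lie between $w_0\nu$ and $w\nu$. Therefore $J^w$ contains every weight space of $A(\nu)$ other than
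\[
E_k=A(\nu)_{w_0\nu+k\alpha}\qquad(0\leqq k\leqq n).
\]
These have rank one, and so do the spaces $E'_k=A(\nu-\mu)_{w_0(\nu-\mu)+k\alpha}$ for $0\leqq k\leqq n-m$. By Lemma \ref{lem:inj},
\[
E_k=E'_k\,\sigma^{w_0}_\mu\quad(k\leqq n-m),\qquad
E_k=E'_{k-m}\,\sigma^w_\mu\quad(k\geqq m).
\]
Every $k$ falls in one of these ranges because $n\geqq2m-1$. Since $\sigma^{w_0}_\mu=t_d$, the assertion follows from \eqref{eq:both}.

Now suppose that $r\ne1$. By Lemma \ref{lem:key} (i) it suffices to prove
\begin{equation}\label{eq:claim}
x_bA(\nu-\mu)\subset J^w+L\qquad(b\in B(\mu)).
\end{equation}
We use descending induction on $\wt b$. If $b\notin B^w(\mu)$, then $x_b$ lies in the ideal $J^w$. If $b=v_{w\mu}$, then \eqref{eq:both} applies.

In the remaining case $v=\iota(b)>w$ by \eqref{eq:strict}. This cannot happen for $r=0$, so $r\geqq2$. Putting $r'=d-\ell(v)\leqq r-1$, we have
\[
\nu-\mu\succeq\nu_r-\mu=\nu_{r-1}\succeq\nu_{r'}.
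\]
The induction on $r$ gives $A(\nu-\mu)\subset J^v(\nu-\mu)+L$. Since $L$ is a left ideal, Lemma \ref{lem:key} (ii) yields
\[
x_bA(\nu-\mu)\subset x_bJ^{\iota(b)}(\nu-\mu)+L\subset\sum_{\wt a>\wt b}x_aA(\nu-\mu)+L.
\]
The right side lies in $J^w+L$ by the induction on $\wt b$. This proves \eqref{eq:claim}.
\end{proof}

Taking $w=1$ we obtain $A(\nu_d)\subset L$. The hypothesis of Theorem \ref{thm:main2} says that $\lambda+\mu\succeq\nu_d$. So, by Lemma \ref{lem:key} (i),
\[
A(\lambda+\mu)=A(\lambda+\mu-\nu_d)\,A(\nu_d)\subset L.
\]
This is the first equality of Theorem \ref{thm:main2}, and the second follows from it. \qed

\section{Sharpness of the bound}
\subsection{}
In this section $\zeta=1$ and $R$ is a field, so that $A(\xi)=H^0(\CB_S,\CL_\xi)$ for $\xi\in X_S^+$, where $\CL_\xi$ is the line bundle attached to $\xi$. Let $\mu$, $S$ and $d$ be as in Theorem \ref{thm:main2}. The canonical bundle of $\CB_S$ is $\omega=\CL_{-\delta_S}$, where $\delta_S$ is the sum of the positive roots not orthogonal to $\mu$.

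\begin{proposition}\label{prop:sharp}
Let $R=\BC$, $\lambda\in X^+$ and $g_0,\dots,g_n\in A(\mu)$. Assume that $n<d$, or that $n=d$ and $\lambda=d\mu-\delta_S$. Then
\[
A(\lambda+\mu)\ne\sum_{j=0}^nA(\lambda)\,g_j.
\]
\end{proposition}
\begin{proof}
If the $g_j$ have a common zero, the assertion holds because $A(\lambda+\mu)$ has no base point on $\CB$. This covers $n<d$, since $\CL_\mu$ is ample on $\CB_S$. Otherwise $n=d$, and we have an exact Koszul complex
\[
0\to\mathcal E_{d+1}\to\dots\to\mathcal E_1\to\mathcal E_0\to0,\qquad
\mathcal E_k=\textstyle\bigwedge^k\BC^{d+1}\otimes\omega\otimes\CL_{(d+1-k)\mu}.
\]
Here $\mathcal E_0=\CL_{\lambda+\mu}$ and $\mathcal E_1=\CL_\lambda^{\oplus(d+1)}$. By Kodaira's vanishing theorem $\mathcal E_0,\dots,\mathcal E_d$ have no higher cohomology. Hence the cokernel of $H^0(\mathcal E_1)\to H^0(\mathcal E_0)$ is $H^d(\CB_S,\omega)=\BC$.
\end{proof}

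For regular $\mu$ we have $\delta_S=2\rho$. So the equality $A(\lambda+\mu)=\sum_jA(\lambda)t_j$ holds at $\lambda=d\mu-\rho$ for all $(R,\zeta)$, whereas at $\lambda=d\mu-2\rho$ it fails for $(\BC,1)$ and any choice of $d+1$ generators. (The weight $d\mu-2\rho$ is dominant except when $G=SL_2$ and $\mu=\rho$.)

For arbitrary $S$, note that by Lemma \ref{lem:key} (i) the equality persists when a dominant weight is added to $\lambda$. Hence, if $\mu\succeq\delta_S$, the least $n$ such that it holds at $\lambda=n\mu$ for all $(R,\zeta)$ is exactly $d$.

When $|W^S|=d+1$ the $t_j$ are the $\sigma^w_\mu$ themselves, and the same conclusion applies to \eqref{eq:gen}. This is the case for projective spaces, odd-dimensional quadrics and both Grassmannians of type $G_2$.

\subsection{}
We finish with a lower bound for \eqref{eq:gen} which is valid in every type. The argument is a variant of the usual lower bound for the diagonal $F$-threshold by the $a$-invariant, recalled in \cite{BRRS}.

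\begin{proposition}\label{prop:cox}
Let $G$ be simple with Coxeter number $h$, and let $\theta$ be its dominant short root. Let $R$ be an algebraically closed field of characteristic $p>0$. Then \eqref{eq:gen} fails for
\[
\mu=p\theta,\qquad\lambda=(h-1)(p-1)\theta.
\]
\end{proposition}
\begin{proof}
Let $S$ be the support of $\theta$. The map $\beta\mapsto-s_\theta\beta$ permutes the roots with $\langle\beta,\theta^\vee\rangle>0$, so $\delta_S$ is a multiple of $\theta$. Since $\theta^\vee$ is the highest coroot, $\langle\delta_S,\theta^\vee\rangle=\langle2\rho,\theta^\vee\rangle=2(h-1)$. Thus $\omega=\CL_{-(h-1)\theta}$.

The variety $\CB_S$ is Frobenius split \cite{MR}. By duality the trace map $F_*\omega\to\omega$ of the Frobenius morphism $F$ is a split surjection. Tensoring it with $\CL_{h\theta}$ and with $\CL_{(h-1)\theta}$ and taking global sections, we get additive maps
\[
\tau:A(\lambda+\mu)\to A(\theta),\qquad\tau':A(\lambda)\to A(0)=R.
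\]
Here $\tau$ is surjective, and $\tau(gs^p)=\tau'(g)s$ for $g\in A(\lambda)$ and $s\in A(\theta)$. As $\sigma^w_\mu=(\sigma^w_\theta)^p$, the equality \eqref{eq:gen} would imply that $A(\theta)$ is spanned by the $\sigma^w_\theta$. This is false, because $0$ is a weight of $V(\theta)$.
\end{proof}

Let $c(G)$ be the infimum of the real numbers $c$ such that \eqref{eq:gen} holds for all $(R,\zeta)$ and all $\lambda,\mu\in X^+$ with $\langle\lambda-c\mu,\alpha_i^\vee\rangle\geqq0$ for every $i$. Theorem \ref{thm:main2} and Proposition \ref{prop:cox}, with $p\to\infty$, give
\[
h-1\leqq c(G)\leqq\dim\CB
\]
for simple $G$. We do not know whether $c(G)=h-1$ in general. By Proposition \ref{prop:sharp}, any improvement of the upper bound has to use more than $d+1$ generators.

\end{document}
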